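\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\def\qed{\hfill\vrule height 7pt width 3pt depth 0pt}
\newenvironment{proof}{\noindent{\it Proof.} }{\qed\medskip}
\newenvironment{sketch}{\noindent{\it Proof sketch.} }{\qed\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{An online boosting algorithm that is both adaptive and optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an online boosting algorithm that has no parameters and whose error
rate falls exponentially in the sum of the squared empirical edges of its weak
learners. With learners of unknown edge $\gamma$, it reaches error rate $\eps$
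using $O(\gamma^{-2}\ln(1/\eps))$ of them, where earlier adaptive boosters
needed order $1/(\eps\gamma^2)$. This settles an open problem of Beygelzimer,
Kale and Luo. In the range covered by the known lower bounds, the excess loss
is optimal up to a constant factor, which improves even on the best bound for
boosters that know $\gamma$. The algorithm uses the NormalHedge potential to
keep the total weight given to each weak learner from falling behind the
booster's own mistake count.
\end{abstract}

\section{Introduction} \label{sec:intro}

Our subject is the online boosting problem of Beygelzimer, Kale and
Luo~\cite{BKL15}, together with its multiclass form~\cite{JGT17}. There are
$k\ge2$ labels, a \emph{booster}, and $N$ \emph{weak learners} indexed by $i$.
Iteration $t=1,2,\ldots$ goes as follows.
\begin{enumerate}
\item Nature shows an instance. Its label $y_t\in\{1,\ldots,k\}$ stays hidden.
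\item For $i=1,\ldots,N$ in turn, the booster gives learner $i$ weights
$p_i^t(y,l)\ge0$, one for each possible label $y$ and each rival label
$l\ne y$, with $\sum_{l\ne y}p_i^t(y,l)\le1$. The learner answers with a
label $h_i^t$.
\item The booster predicts $\hat y_t$, and $y_t$ is revealed to everyone.
\end{enumerate}
The \emph{weight} and the \emph{gain} of learner $i$ in this iteration are
\[
w_i^t \doteq \sum_{l\ne y_t}p_i^t(y_t,l),\qquad
g_i^t \doteq \sum_{l\ne y_t}p_i^t(y_t,l)\bigl(\one[h_i^t=y_t]-\one[h_i^t=l]\bigr).
\]
For two labels, $w_i^t\in[0,1]$ is an importance weight, and the gain is
$+w_i^t$ for a right answer and $-w_i^t$ for a wrong one. Let $W_i$ and $G_i$
be the total weight and gain after $T$ iterations. The \emph{empirical edge}
of learner $i$ is $G_i/W_i$. The learner has \emph{edge} $\gamma$ and
\emph{excess loss} $S$ if
\begin{equation}\label{eqn:wl}
G_i\ \ge\ \gamma W_i-S .
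\end{equation}
The booster wants to make at most $\eps T+X$ mistakes, keeping both $N$ and
its own excess loss $X$ small.

Two boosters are given in~\cite{BKL15}. Online BBM uses the optimal number
$O(\gamma^{-2}\ln(1/\eps))$ of learners, but it must be told $\gamma$ and it
treats all learners alike. AdaBoost.OL is \emph{adaptive}: it has no
parameters, and its mistake bound is expressed in the empirical edges, so that
no assumption on the learners is needed. However, its bound on the error rate
decreases only as the reciprocal of the sum of the squared edges, and so calls
for order $1/(\eps\gamma^2)$ learners. Whether one booster can be both
adaptive and optimal was left open. Foster, Kale, Luo, Mohri and
Sridharan~\cite{FKLMS18} resolved part of the problem with an adaptive booster
whose excess loss is optimal up to logarithms, but whose number of learners is
still $\tilde O(1/(\eps\gamma^2))$.

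We settle the problem with an algorithm called {\bf OffsetBoost}. It is a
logistic booster in which each learner has an \emph{offset} that raises the
weights of all examples. If the booster has made $L$ mistakes so far, we treat
$L-W_i$ as a regret, and let the offset be the weight that Freund and Hsu's
NormalHedge~\cite{FH08} gives to such a regret. The offset is zero when
$W_i\ge L$, and otherwise it is proportional to
\[
R\exp\Bigl(\frac{R^2}{8A}\Bigr)A^{-3/2},\qquad
\text{where } R=\frac{L-W_i}{3},\quad A=1+\frac{L+W_i}{3}.
\]

The main result holds on every history of the game. If
$G_i\ge\gamma_iW_i-S_i$ for all $i$, and $D=\sum_i\gamma_i^2$, then OffsetBoost
makes at most
\[
\max\left\{ekT\,e^{-D/8},\quad \frac{4\sum_i\gamma_iS_i}{D},\quad
\tilde O\Bigl(\frac ND\Bigr)\right\}
\]
mistakes. The numbers $\gamma_i$ and $S_i$ may be chosen in hindsight. Taking
the empirical edges and $S_i=0$ gives an exponential error bound like that of
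batch AdaBoost~\cite{FS97}. Taking a common edge gives error rate $\eps$ with
$O(\gamma^{-2}\ln(k/\eps))$ learners and excess loss
$O(S/\gamma+\gamma^{-2}\ln N)$. The full statement trades the constants $1/8$
and $4$ against each other, and we show that both ends of the trade-off are
sharp.

Section~\ref{sec:algorithm} derives the algorithm and states its guarantees,
which are proved in the appendix. Section~\ref{sec:related} discusses earlier
work, and Section~\ref{sec:comparison} compares the bounds.
Section~\ref{sec:lower} proves the lower bounds.

\section{OffsetBoost} \label{sec:algorithm}

\subsection{Preliminaries}

Write $R_+=\max\{R,0\}$. For $R\in\R$ and $A\ge1$, define the potential and
its derivative in $R$ by
\begin{equation}\label{eqn:potential}
\Phi(R,A)\doteq\frac1{\sqrt A}\exp\Bigl(\frac{R_+^2}{8A}\Bigr),\qquad
\Phi'(R,A)=\frac{R_+}{4A}\,\Phi(R,A).
\end{equation}
Apart from the factor $1/\sqrt A$, this is the potential of~\cite{FH08} with
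discount factor $1/A$. We use it twice for each learner. The \emph{offset
potential} and the \emph{vote potential} of learner $i$ are
\[
U_i\doteq\Phi\Bigl(\frac{L-W_i}3,\ 1+\frac{L+W_i}3\Bigr),\qquad
V_i\doteq\Phi\bigl(|G_i|,\ 1+W_i\bigr).
\]
The first is large when the learner has received much less weight than the
booster has made mistakes. The second is large when the learner's gain is too
far from zero to be due to chance.

\subsection{An intuitive derivation}

Take $k=2$, and let $\gamma_i$ be the empirical edges. AdaBoost.OL gives an
example of margin $v$ the loss $\ln(1+e^{-v})$ and the weight $1/(1+e^{v})$.
The total loss starts at $T\ln2$, and adding the vote of learner $i$ lowers it
by about $\gamma_i^2W_i/2$. If every $W_i$ is at least of order $L$, this gives
$LD=O(T)$, which is the known rate.

For an exponential rate, the total loss should start at about $L\ln(T/L)$. We
can arrange this by using the loss $\ln(1+e^{\tau-v})$, with $e^\tau$ near the
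mistake rate $L/T$. A mistake has $v\le0$, so it always carries loss at least
$\tau$. The gap between the total loss and this lower bound $\tau L$ starts at
about $L+L\ln(T/L)$. But now most weights are tiny, and nothing forces $W_i$ to
be as large as $L$.

So we let $\tau$ grow along the chain of learners. Raising it by $b\ge0$ just
before learner $i$ adds at most $bW_i$ to the total loss and adds $bL$ to the
lower bound. In other words, an offset is a bet on $L-W_i$, and its winnings
are paid out of the same gap. We need a betting rule that loses almost nothing
when $W_i\ge L$, wins more than the whole gap when $L-W_i$ is well above
$\sqrt L$, and does not need to know $L$ in advance. The derivative of
$\Phi$ is such a rule. As in the analysis of NormalHedge, the average
potential stays bounded, and hence every regret $L-W_i$ is small. Then
\[
\frac{LD}2\ \lesssim\ \sum_i\frac{\gamma_i^2W_i}2\ \lesssim\ L\ln\frac{eT}L ,
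\]
which says that $L\lesssim eTe^{-D/2}$.

\subsection{The algorithm and its guarantees}

The booster charges itself an amount $m_t\in[0,2]$ in iteration $t$, as
specified below, and $L$ denotes the total charge. Its state consists of $t$,
$L$, and the $W_i$ and $G_i$, with all totals initially zero. In iteration $t$
it uses the totals of the first $t-1$ iterations to do the following.
\begin{enumerate}
\item Compute the base rate $q$, the offsets $b_i$, and the votes $a_i$:
\[
q=\frac{L+2}t,\qquad
b_i=\frac1{3N}\,\Phi'\Bigl(\frac{L-W_i}3,\ 1+\frac{L+W_i}3\Bigr),\qquad
\mu_i=\frac{G_i}{1+W_i}\cdot\frac{V_i}{N+V_i},\qquad a_i=\arsinh\mu_i .
\]
\item Let $\tau_i=\ln\frac q{k-1}+\sum_{j\le i}b_j$ and
$F_i(l)=\sum_{j\le i}a_j\one[h_j=l]$. Give learner $i$ the weights
\[
p_i(y,l)=\frac{\exp\bigl(\tau_i+F_{i-1}(l)-F_{i-1}(y)\bigr)}
{1+\sum_{l'\ne y}\exp\bigl(\tau_i+F_{i-1}(l')-F_{i-1}(y)\bigr)} .
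\]
\item Let $l^*$ maximize $F_N$, and let
$\Delta=F_N(l^*)-\max_{l\ne l^*}F_N(l)$. Predict by one of two rules.
\begin{itemize}
\item \emph{Deterministic rule.} Predict $l^*$. The charge is
$m_t=\one[l^*\ne y_t]$.
\item \emph{Randomized rule.} Let $\nu=\min\{1,\Delta/\tau_N\}$ if $\tau_N>0$,
and $\nu=1$ otherwise. Predict $l^*$ with probability $\nu$, and a uniformly
random label with probability $1-\nu$. The charge $m_t$ is $k/(k-1)$ times the
probability that this draw differs from $y_t$.
\end{itemize}
\end{enumerate}
Under the deterministic rule $L$ is the number of mistakes. Under the
randomized rule $(1-1/k)L$ is the sum of the mistake probabilities. The second
rule is needed only to obtain the sharp constant in the excess loss. For two
labels an iteration takes $O(N)$ operations.

The first theorem bounds the potentials. We read $L\ln(1/L)$ as $0$ when $L=0$.

\begin{theorem}\label{thm:potential}
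Under either rule, after any $T\ge1$ iterations of any history,
\[
\frac1N\sum_{i=1}^NU_i+4\sum_{i=1}^N\ln\Bigl(1+\frac{V_i}N\Bigr)
\ \le\ H\doteq L\ln\frac{e(k-1)T}{L}+2\ln T+7 .
\]
\end{theorem}

The mistake bound follows from it. The set $I$ lets us disregard learners that
turned out to be useless.

\begin{theorem}\label{thm:main}
Under either rule, consider any history of $T\ge1$ iterations. Let
$I\subseteq\{1,\ldots,N\}$ be nonempty, and let $\gamma_i\in(0,1]$ and
$S_i\ge0$ satisfy $|G_i|\ge\gamma_iW_i-S_i$ for all $i\in I$. Put
\[
D=\sum_{i\in I}\gamma_i^2,\qquad \sigma=\frac1D\sum_{i\in I}\gamma_iS_i .
\]
Then for all $\rho,\eta>0$ with $\rho+\eta<1$,
\[
L\ \le\ \max\left\{e(k-1)T\,e^{-\rho^2D/2},\quad \frac{\sigma}{1-\rho-\eta},
\quad K\ln(NK)\right\},\qquad\text{where } K=\frac{600\,|I|}{\eta^2D}.
\]
\end{theorem}

\begin{sketch}
Complete proofs of both theorems are in Appendix~\ref{app:proof}. Following the
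logistic loss of one example along the chain of learners gives
\[
\sum_ib_i(m_t-w_i)+\sum_i\Bigl(\mu_ig_i-\frac{w_i\mu_i^2}2\Bigr)
\ \le\ q+m_t\ln\frac{k-1}q .
\]
The first sum pays for the increase in $\frac1N\sum_iU_i$, and the second pays
for the increase in $4\sum_i\ln(N+V_i)$. Summed over time, the right side is
at most $H-5$. This gives Theorem~\ref{thm:potential}.

Now suppose that $L$ exceeds the first and third terms in
Theorem~\ref{thm:main}, and ignore lower order terms. Then
$H\lesssim\rho^2DL/2$. The bound on $U_i$ gives $W_i\gtrsim L$, and so
\[
4\ln\Bigl(1+\frac{V_i}N\Bigr)\ \gtrsim\ \frac{G_i^2}{2W_i}\ \ge\
\rho\gamma_i|G_i|-\frac{\rho^2\gamma_i^2W_i}2\ \gtrsim\
\Bigl(\rho-\frac{\rho^2}2\Bigr)\gamma_i^2L-\rho\gamma_iS_i .
\]
Summing over $I$ and comparing with $H$ gives $(1-\rho)L\lesssim\sigma$.
\end{sketch}

\section{Related work} \label{sec:related}

\subsection{Relation to other boosting algorithms}

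Chen, Lin and Lu~\cite{CLL12} gave an online booster with guarantees on
adversarial data, based on Servedio's SmoothBoost~\cite{Ser03}. The model used
here, and the use of logistic weights with learned votes, come
from~\cite{BKL15}. Jung, Goetz and Tewari~\cite{JGT17} extended both algorithms
of~\cite{BKL15} to many labels. Our multiclass loss is the one used by Foster
et al.~\cite{FKLMS18}, whose method was made faster by Agarwal, Kale and
Zimmert~\cite{AKZ22}. Noarov and Roth~\cite{NR26} recently gave a booster that
uses a single online linear oracle for the hypothesis class. That is a
different kind of access from the one in~\eqref{eqn:wl}.

Shifting all margins by a common amount is an old device. SmoothBoost subtracts
a fixed amount, tuned to $\gamma$, at each stage. In the batch setting, Barak,
Hardt and Kale~\cite{BHK09} rescale the weights after each stage so that their
total reaches a prescribed value, and their analysis has an entropy budget like
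our $L\ln(T/L)$. An online booster cannot see the totals in advance, and an
adaptive one does not know what value to aim for. What is new here is to learn
the shifts by betting against the booster's own mistakes. Randomizing a close
vote to gain a factor of two is known from Holenstein's hard-core
lemma~\cite{Hol05}, and randomized votes are used in online boosting
in~\cite{BCHM20}.

\subsection{Relation to NormalHedge}

We take from Freund and Hsu~\cite{FH08} the potential $\exp(x_+^2/8)$, the rule
of weighting by its derivative at the current regret, and the method of
bounding the average potential. Chaudhuri, Freund and Hsu~\cite{CFH09}
developed these ideas for undiscounted regret. The factor $1/\sqrt A$ appears
in later work, for example~\cite{MO14,FHPQW26}. Giving each expert its own
clock $A$ follows AdaNormalHedge~\cite{LS15}, and the view of such potentials
as betting strategies follows~\cite{OP16}. Luo and Schapire~\cite{LS14} applied
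a variant of NormalHedge to batch boosting, with the training examples as the
experts. In our use, the experts are the weak learners, and the regret compares
a weight with a mistake count.

Two calculations in the appendix are standard. The quadratic estimate in
Claim~\ref{clm:step} is the one used for online ridge regression~\cite{AW01},
and the treatment of the base rate is a be-the-leader argument~\cite{KV05}.

\section{Comparison of OffsetBoost and earlier boosters} \label{sec:comparison}

\subsection{Bounds in terms of empirical edges}

Let $D=\sum_{i=1}^N(G_i/W_i)^2$, where each algorithm measures the edges under
its own weights. AdaBoost.OL makes $O(T/D)+\tilde O(N^2/D)$
mistakes~\cite[Theorem~4]{BKL15}. The best previous bound is
$\tilde O(T/D+N/D)$, for the algorithm AdaBoost.OLM++ of~\cite{FKLMS18}.

\begin{corollary}\label{cor:empirical}
On every history with $D>0$, and for every $\xi\in(0,1)$,
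\[
L\ \le\ \max\left\{e(k-1)T\,e^{-(1-\xi)D/2},\quad
O\Bigl(\frac N{\xi^2D}\ln\frac{2N^2}{\xi D}\Bigr)\right\}.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $I=\{i:G_i\ne0\}$, $\gamma_i=|G_i|/W_i$,
$S_i=0$, $\rho=\sqrt{1-\xi}$ and $\eta=\xi/4$.
\end{proof}

For two labels, the exponent $D/2$ is the one in the familiar bound on the
training error of batch AdaBoost~\cite{FS97}.

\subsection{Bounds under the weak learning condition}

\begin{corollary}\label{cor:common}
Let $\eps\in(0,1)$ and $\xi\in(0,1/2)$. Suppose that all $N$ learners
satisfy~\eqref{eqn:wl} at time $T$, with $\gamma\in(0,1]$.
\begin{enumerate}
\item[(a)] If $N\ge8\gamma^{-2}\ln(ek/\eps)$, then
$L\le\max\{\eps T,\ 4S/\gamma,\ O(\gamma^{-2}\ln N)\}$.
\item[(b)] If $N\ge(2+\xi)\gamma^{-2}\ln(ek/\eps)$, then
$L\le\max\{\eps T,\ O_\xi(S/\gamma+\gamma^{-2}\ln N)\}$.
\item[(c)] If $N\ge2\xi^{-2}\gamma^{-2}\ln(ek/\eps)$, then the mistake
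probabilities of the randomized rule sum to at most
\[
\max\left\{\eps T,\quad \frac{1-1/k}{1-2\xi}\cdot\frac S\gamma,\quad
O_\xi(\gamma^{-2}\ln N)\right\}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to all the learners, so that $D=N\gamma^2$,
$\sigma=S/\gamma$ and $K=600/(\eta\gamma)^2\le600N/\eta^2$. For (a) take
$\rho=1/2$ and $\eta=1/4$. For (b) take $\rho^2=2/(2+\xi)$ and
$\eta=(1-\rho)/2$. For (c) take $\rho=\eta=\xi$.
\end{proof}

The following table gives the bounds for two labels, in our normalization.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Booster & Learners & Excess loss & Adaptive\\
\hline
Online BBM~\cite{BKL15} & $2\gamma^{-2}\ln(1/\eps)$ &
$O\bigl((S/\gamma)\sqrt{\ln(1/\eps)}\bigr)$ & no\\
AdaBoost.OL~\cite{BKL15} & $O(1/(\eps\gamma^2))$ &
$\tilde O(S/\gamma+1/(\eps\gamma^4))$ & yes\\
AdaBoost.OLM++~\cite{FKLMS18} & $\tilde O(1/(\eps\gamma^2))$ &
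$\tilde O(S/\gamma+1/\gamma^2)$ & yes\\
OffsetBoost & $(2+\xi)\gamma^{-2}\ln(2e/\eps)$ &
$O_\xi(S/\gamma+\gamma^{-2}\ln N)$ & yes\\
\hline
\end{tabular}
\end{center}

The lower bounds of~\cite[Theorem~3]{BKL15} are
$N=\Omega(\gamma^{-2}\ln(1/\eps))$ and $X=\Omega(S/\gamma)$. They apply when
$S$ is at least of order $\gamma^{-1}\ln(1/\delta)$, where $\delta$ is the
probability that a learner violates its condition. A union bound over the
learners needs $\delta<1/N$, so the relevant range is
$S=\Omega(\gamma^{-1}\ln N)$. In this range our excess loss is $O(S/\gamma)$,
and both lower bounds are met up to constant factors. This also removes the
factor $\sqrt{\ln(1/\eps)}$ from the bound for Online BBM. For much smaller
$S$, the bound for Online BBM can be better than ours.

\subsection{Other forms of the weak learning condition}

\paragraph{Weighted errors.} The condition of~\cite{BKL15} for weighted
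examples is $\sum_tw^t\one[h^t\ne y_t]\le(\frac12-\gamma')W+S'$. This
is~\eqref{eqn:wl} with $\gamma=2\gamma'$ and $S=2S'$.

\paragraph{Cost matrices.} In~\cite{JGT17}, a learner receives a weight
$w\in[0,1]$ and a nonnegative cost matrix $C$ with zero diagonal and unit row
sums. It must satisfy $\sum_tw^tC^t(y_t,h^t)\le(1-\gamma)W/k+S'$. As
in~\cite{FKLMS18}, let $C(y,l)=(p(y,l)+w)/(kw)$ for $l\ne y$, where
$w=\sum_{l\ne y}p(y,l)$. Then $w^tC^t(y_t,h^t)=(w^t-g^t)/k$, so the condition
is~\eqref{eqn:wl} with $S=kS'$. For each fixed $k$, Corollary~\ref{cor:common}
therefore matches the lower bounds of~\cite{JGT17} up to constant factors, in
the same range of $S$ as above.

\paragraph{Learners that do not accept weights.} For $k=2$ we can pass an
example to a learner with probability $w^t$, as in~\cite{BKL15}. Let
$\chi_t\in\{0,1\}$ record whether it was passed, and let $z_t=\pm1$ record
whether the answer was right. Suppose that $\sum_t\chi_t(z_t-\gamma)\ge-S$. The
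martingale differences $Z_t=(\chi_t-w^t)(z_t-\gamma)$ satisfy $|Z_t|\le2$ and
have conditional variance at most $4w^t$. So for $0<\theta\le1/2$, the process
$\exp(\theta\sum_tZ_t-4\theta^2W)$ is a supermartingale. Take
$\theta=\xi\gamma/4$ with $\xi\in(0,1)$. By Ville's inequality, with
probability at least $1-\delta$, for all $T$,
\[
G\ \ge\ (1-\xi)\gamma W-S-\frac{4\ln(1/\delta)}{\xi\gamma}.
\]
Theorem~\ref{thm:main} then applies with these parameters.

\section{Lower bounds} \label{sec:lower}

We now show that the leading constants in parts (b) and (c) of
Corollary~\ref{cor:common} cannot be improved in the game of
Section~\ref{sec:intro}, even by a booster that knows $\gamma$ and $S$. The
construction is that of~\cite[Theorem~3]{BKL15}, with the constants tracked.

\begin{theorem}\label{thm:lower}
Let $\xi,\delta\in(0,1)$ and $\gamma>0$. Suppose that
$\bar\gamma=(1+\xi)\gamma<1$ and $S\ge\ln(1/\delta)/(\xi^2\gamma)$, and put
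$T_0=\lfloor(1-\xi)S/\bar\gamma\rfloor$. Nature and the learners have a
strategy with the following properties against every booster.
\begin{enumerate}
\item Each learner satisfies~\eqref{eqn:wl} for all $T$ with probability at
least $1-\delta$.
\item Given the earlier iterations, the booster errs with probability $1-1/k$
in each iteration $t\le T_0$. In each later iteration it errs with probability
at least
$\frac12(1-\bar\gamma^2)^{N/2}\exp(-\sqrt N\artanh\bar\gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The instances carry no information. For $t\le T_0$, the label and all answers
are independent and uniform on $\{1,\ldots,k\}$. For $t>T_0$, the label is
uniform on $\{1,2\}$. Each learner independently answers $y_t$ with probability
$(1+\bar\gamma)/2$, and otherwise gives the other label in $\{1,2\}$.

Fix a learner. Let $\bar g^t$ be the mean of its gain $g^t$, given $y_t$ and
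everything that precedes its answer. Then $\bar g^t=0$ for $t\le T_0$, and
$\bar g^t\ge\bar\gamma w^t$ afterwards. Since $|g^t|\le w^t\le1$, Hoeffding's
lemma shows that $\exp(\theta\sum_t(\bar g^t-g^t)-\theta^2W/2)$ is a
supermartingale. Take $\theta=2\xi\gamma$. By Ville's inequality, with
probability at least $1-\delta$, for all $T$,
\[
G\ \ge\ \bar\gamma(W-T_0)-\xi\gamma W-\frac{\ln(1/\delta)}{2\xi\gamma}
\ \ge\ \gamma W-(1-\xi)S-\frac{\xi S}2\ \ge\ \gamma W-S .
\]

The second property is clear for $t\le T_0$. For $t>T_0$, let
$a=\artanh\bar\gamma$, and let $u$ be the number of answers equal to $1$ minus
the number equal to $2$. Under the two labels, a vector of answers has
probabilities $2^{-N}(1-\bar\gamma^2)^{N/2}e^{\pm au}$. The Bayes error is
therefore $\frac12(1-\bar\gamma^2)^{N/2}\,\mathbb{E}\,e^{-a|u|}$, where the
expectation is over uniformly random answers in $\{1,2\}^N$. Jensen's
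inequality and $\mathbb{E}|u|\le\sqrt N$ finish the proof.
\end{proof}

As $\gamma$, $\eps$ and $\xi$ tend to zero, error rate $\eps$ thus requires
$N\ge(2-o(1))\gamma^{-2}\ln(1/\eps)$. For fixed $k$ this matches
Corollary~\ref{cor:common}(b). Taking $T=T_0$ shows that the excess loss is at
least $(1-1/k-o(1))S/\gamma$. This matches Corollary~\ref{cor:common}(c) when
$\gamma S/\ln N\to\infty$.

\section{Open problems}

The two sharp constants are attained at different values of $N$. With
$N\approx2\ln(1/\eps)/(\rho\gamma)^2$ learners and two labels, our excess loss
is about $S/(2\gamma(1-\rho))$, and we do not know the best dependence on
$\rho$. We also do not know whether an adaptive booster can avoid the term
$\gamma^{-2}\ln N$ when $S$ is small.

For $k>2$, the game of~\cite{JGT17} allows more cost matrices than we use, so
the bound on $N$ in Theorem~\ref{thm:lower} does not carry over to it. The best
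dependence of the number of learners on $k$ in that game remains open.

\appendix

\section{Proofs of the main theorems} \label{app:proof}

\subsection{One step of the potential}

\begin{claim}\label{clm:step}
Let $A\ge1$, $|R|\le A$ and $|r|\le c\le1$, and put $f(\mu)=\mu r-c\mu^2/2$.
\begin{enumerate}
\item[(i)] $\Phi(R+r,A+c)\le\Phi(R,A)+r\,\Phi'(R,A)$.
\item[(ii)] If $V=\Phi(|R|,A)$ and $\mu=\frac RA\cdot\frac V{N+V}$, then
$N+\Phi(|R+r|,A+c)\le(N+V)\,e^{f(\mu)/4}$.
\end{enumerate}
\end{claim}
\begin{proof}
For $|\mu|\le1$ we have $f'(\mu)^2=(r-c\mu)^2\le4c^2\le4c$. Hence
\[
\bigl(e^{f/4}\bigr)''=e^{f/4}\Bigl(\frac{f'^2}{16}-\frac c4\Bigr)\le0,
\]
so $e^{f/4}$ is concave on $[-1,1]$.

Let $J=[0,\infty)$ for part (i) and $J=\R$ for part (ii), and define
\[
P(R,A)=\max_{\mu\in J}\Bigl(\mu R-\frac{A\mu^2}2\Bigr).
\]
In part (i) the maximum is $R_+^2/(2A)$, attained at $\lambda=R_+/A$. In part
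(ii) it is $R^2/(2A)$, attained at $\lambda=R/A$. In both cases
$|\lambda|\le1$, and the potential in question equals $A^{-1/2}e^{P(R,A)/4}$.
For every $\mu\in J$,
\begin{align*}
\mu R-\frac{A\mu^2}2&\le P(R,A)-\frac A2(\mu-\lambda)^2,\\
f(\mu)&=f(\lambda)+f'(\lambda)(\mu-\lambda)-\frac c2(\mu-\lambda)^2 .
\end{align*}
Adding these and maximizing over $\mu$ gives
\[
P(R+r,A+c)-P(R,A)-f(\lambda)\ \le\ \frac{f'(\lambda)^2}{2(A+c)}\ \le\
\frac{2c}{A+c}\ \le\ 2\ln\frac{A+c}A .
\]
So in both cases the step multiplies the potential by at most
$e^{f(\lambda)/4}$.

For (i), the tangent at $0$ gives $e^{f(\lambda)/4}\le1+\lambda r/4$, and
$\lambda\Phi(R,A)/4=\Phi'(R,A)$. For (ii), let $\theta=V/(N+V)$. By concavity,
\[
N+Ve^{f(\lambda)/4}=(N+V)\bigl((1-\theta)e^{f(0)/4}+\theta e^{f(\lambda)/4}\bigr)
\le(N+V)\,e^{f(\theta\lambda)/4},
\]
and $\theta\lambda=\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potential}}

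We restore the iteration index where needed, and establish three facts.
\begin{enumerate}
\item[(A):] In every iteration,
\[
\sum_ib_i(m_t-w_i)+\sum_i\Bigl(\mu_ig_i-\frac{w_i\mu_i^2}2\Bigr)
\le q+m_t\ln\frac{k-1}q .
\]
\item[(B):] For every $i$, with $U_i$ and $V_i$ evaluated after $T$ iterations,
\[
\sum_{t=1}^Tb_i^t(m_t-w_i^t)\ge\frac{U_i-1}N,\qquad
\sum_{t=1}^T\Bigl(\mu_i^tg_i^t-\frac{w_i^t(\mu_i^t)^2}2\Bigr)
\ge4\ln\Bigl(1+\frac{V_i}N\Bigr)-\frac4N .
\]
\item[(C):] $\displaystyle\sum_{t=1}^T\Bigl(q_t+m_t\ln\frac{k-1}{q_t}\Bigr)
\le L\ln\frac{e(k-1)T}L+2\ln T+2$.
\end{enumerate}
Summing (A) over $t$ and substituting (B) and (C) proves the theorem.

\medskip
(A): Write $y=y_t$ and $m=m_t$. For vectors indexed by the labels $l\ne y$,
define the convex function
\[
\varphi(x)=\ln\Bigl(1+\sum_{l\ne y}e^{x(l)}\Bigr).
\]
Let $x_i(l)=\tau_i+F_i(l)-F_i(y)$, $x_i'(l)=x_{i-1}(l)+b_i$ and
$z_i(l)=\one[h_i=y]-\one[h_i=l]$. Then $x_i=x_i'-a_iz_i$, and $p_i(y,\cdot)$
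is the gradient of $\varphi$ at $x_i'$. Convexity gives
\[
\varphi(x_i')-\varphi(x_{i-1})\le b_iw_i .
\]
Next we use $\ln(1+u)\le u$, and $e^{-az}\le\cosh a-z\sinh a$ for $|z|\le1$:
\begin{align*}
\varphi(x_i)-\varphi(x_i')
&=\ln\Bigl(1+\sum_{l\ne y}p_i(y,l)\bigl(e^{-a_iz_i(l)}-1\bigr)\Bigr)\\
&\le w_i(\cosh a_i-1)-g_i\sinh a_i\ \le\ \frac{w_i\mu_i^2}2-\mu_ig_i .
\end{align*}
The last step holds because $\sinh a_i=\mu_i$ and
$\cosh a_i=\sqrt{1+\mu_i^2}$. Also $\varphi(x_0)=\ln(1+q)\le q$. Therefore
\[
\varphi(x_N)\ \le\ q+\sum_ib_iw_i-\sum_i\Bigl(\mu_ig_i-\frac{w_i\mu_i^2}2\Bigr).
\]
Since $\tau_N=\ln\frac q{k-1}+\sum_ib_i$, it remains to show that
$\varphi(x_N)\ge m\tau_N$.

We have $\varphi(x_N)\ge\max\{0,\max_{l\ne y}x_N(l)\}$. This suffices if $m=0$
or $\tau_N\le0$, so assume that both are positive. There are three cases.
\begin{itemize}
\item Under the deterministic rule, $m=1$ and $l^*\ne y$, and so
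$x_N(l^*)\ge\tau_N$.
\item Under the randomized rule with $l^*=y$, we have $m=1-\nu$. So
$m\tau_N=(\tau_N-\Delta)_+$, while $\max_{l\ne y}x_N(l)=\tau_N-\Delta$.
\item Under the randomized rule with $l^*\ne y$, we have
$m=1+\nu/(k-1)\le1+\nu$. So $m\tau_N\le\tau_N+\Delta\le x_N(l^*)$.
\end{itemize}

\medskip
(B): Both potentials start at $\Phi(0,1)=1$. Apply Claim~\ref{clm:step}(i) with
\[
R=\frac{L-W_i}3,\qquad A=1+\frac{L+W_i}3,\qquad
r=\frac{m_t-w_i}3,\qquad c=\frac{m_t+w_i}3,
\]
where the totals are those before iteration $t$. The hypotheses hold because
$m_t\in[0,2]$ and $w_i\in[0,1]$. So $U_i$ increases by at most
$r\Phi'(R,A)=Nb_i(m_t-w_i)$, and summing over $t$ gives the first inequality.

Now apply Claim~\ref{clm:step}(ii) with $R=G_i$, $A=1+W_i$, $r=g_i$ and
$c=w_i$. The hypotheses hold because $|g_i|\le w_i\le1$ in every iteration. So
$4\ln(N+V_i)$ increases by at most $\mu_ig_i-w_i\mu_i^2/2$. Summing over $t$
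and using $\ln(1+1/N)\le1/N$ gives the second inequality.

\medskip
(C): Let $L_t$ be the total charge after $t$ iterations, and let $u_t=L_t/t$.
Since $q_t=(L_{t-1}+2)/t$ and $m_t\in[0,2]$, we have $u_t\le q_t\le u_t+2/t$.
Put $E_0=0$ and
\[
E_t=\inf_{u>0}\Bigl(tu+L_t\ln\frac1u\Bigr)=L_t\ln\frac{et}{L_t}.
\]
If $L_t>0$, the infimum is attained at $u_t$. Using the same $u_t$ to bound
$E_{t-1}$ from above gives
\[
E_t-E_{t-1}\ \ge\ u_t+m_t\ln\frac1{u_t}\ \ge\ q_t-\frac2t+m_t\ln\frac1{q_t}.
\]
If $L_t=0$, the two ends of this chain are both zero. Sum over $t$, use
$\sum_{t\le T}1/t\le1+\ln T$, and add $L\ln(k-1)$ to both sides. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Assume that $L>e(k-1)Te^{-\rho^2D/2}$ and $L>K\ln(NK)$. We must show that
$L\le\sigma/(1-\rho-\eta)$. Put
\[
n=|I|,\qquad \ell=\ln(NL),\qquad \zeta=\sqrt{\frac{n\ell}{DL}} .
\]
We have $D\le n\le N$ and $K\ge600$. Hence $L>600\ln600>3000$ and $\ell\ge8$.
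Moreover $\ell\le\ln(NK)+L/K\le2L/K$, so $\zeta^2\le\eta^2/300$, and in
particular
\begin{equation}\label{eqn:zeta}
\zeta\le\eta/16 .
\end{equation}

\paragraph{The budget $H$.} The first assumption gives
$\ln(e(k-1)T/L)\le\rho^2D/2$, and hence $\ln T\le\ln L+\rho^2D/2$. Therefore
\begin{equation}\label{eqn:budget}
H\ \le\ \frac{\rho^2DL}2+n+2\ell+7\ \le\ \frac{\rho^2DL}2+3n\ell .
\end{equation}
The right side equals $DL(\rho^2/2+3\zeta^2)$, so $H\le NL$.

\paragraph{Every learner receives enough weight.} All terms on the left of
Theorem~\ref{thm:potential} are nonnegative, so $U_i\le NH\le N^2L$. Suppose
that $W_i<L$. Then $1+(L+W_i)/3\le L$, and by~\eqref{eqn:potential},
\[
\frac1{\sqrt L}\exp\Bigl(\frac{(L-W_i)^2}{72L}\Bigr)\ \le\ U_i\ \le\ N^2L .
\]
Thus $(L-W_i)^2\le144L\ell\le144\zeta^2L^2$. So for every $i$,
\[
W_i\ \ge\ Q\doteq(1-12\zeta)L,
\]
and $L/4\le Q\le L$ by~\eqref{eqn:zeta}.

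\paragraph{Every learner in $I$ uses up part of the budget.} Let
$s=\rho+4\zeta$, which lies in $(0,1)$. Fix $i\in I$, and put
\[
B=1+W_i\ge Q,\qquad \beta=\Bigl(s-\frac{s^2}2\Bigr)\gamma_i^2,\qquad
Y_i=4\ln\Bigl(1+\frac{V_i}N\Bigr).
\]
By the hypothesis on $G_i$,
\[
\frac{G_i^2}{2B}\ \ge\ s\gamma_i|G_i|-\frac{s^2\gamma_i^2B}2\ \ge\
\beta B-s\gamma_iS_i-1 .
\]
Hence
\[
Y_i\ \ge\ 4\ln\frac{V_i}N\ =\ \frac{G_i^2}{2B}-2\ln B-4\ln N\ \ge\
\beta B-2\ln B-4\ln N-s\gamma_iS_i-1 .
\]
If $\beta Q\ge2$, then $\beta B-2\ln B$ is nondecreasing for $B\ge Q$, and we
may replace $B$ by $Q$. Since $2\ln Q+4\ln N+1\le5\ell$, we get
\begin{equation}\label{eqn:learner}
Y_i\ \ge\ \beta Q-s\gamma_iS_i-5\ell .
\end{equation}
If $\beta Q<2$, then~\eqref{eqn:learner} holds as well, because its right side
is negative and $Y_i\ge0$.

\paragraph{Conclusion.} Sum~\eqref{eqn:learner} over $i\in I$, and apply
Theorem~\ref{thm:potential} and~\eqref{eqn:budget}:
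\[
\Bigl(s-\frac{s^2}2\Bigr)DQ-sD\sigma\ \le\ \frac{\rho^2DL}2+8n\ell .
\]
Divide by $sDL$, and use $s\ge\rho$ and $s\ge4\zeta$:
\[
\Bigl(1-\frac s2\Bigr)(1-12\zeta)-\frac\sigma L\ \le\
\frac{\rho^2}{2s}+\frac{8\zeta^2}s\ \le\ \frac\rho2+2\zeta .
\]
The product on the left is at least $1-\rho/2-14\zeta$. Together
with~\eqref{eqn:zeta}, this gives
$\sigma/L\ge1-\rho-16\zeta\ge1-\rho-\eta$, as required. \qed

\end{document}
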